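\documentclass[twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact criterion for the damping transition in an open generalized Aubry-Andr\'e-Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a dissipative dimerized chain with modulated hopping shows chiral damping, a slow stage of relaxation that is ended by a front crossing the chain. Earlier numerical work placed the loss of chirality at the anti-parity-time threshold of the damping matrix. We prove a necessary and sufficient criterion that holds for every modulation frequency and on both sides of this threshold. It is expressed through the Lyapunov exponent at complex energy, which also gives the exact decay rate ahead of the front and the exact front velocity. The damping transition turns out to be distinct from the symmetry breaking. In the period-four chain with equal mean hoppings and moderate dissipation, the damping is chiral at all modulation strengths except two explicit values, where the front reverses. For incommensurate modulation the transition can lie above or below the threshold, and we locate it in the limit of strong dimerization. We also show that any modulation whose period is not one or two removes the algebraic stage of the damping.
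\end{abstract}

\maketitle

\section{Introduction}
The Liouvillian gap fixes the final decay rate of an open quantum system, but it need not fix the time at which this rate sets in \cite{Mori,Haga}. A clear example arises from the non-Hermitian skin effect \cite{Yao}. Song, Yao, and Wang found that a dimerized fermion chain with gain and loss first relaxes slowly, and that the fast decay spreads from one end as a front \cite{Song}. They named this chiral damping. The uniform chain was later solved exactly \cite{Yang}.

Spatial modulation competes with the skin effect, and the static side of this competition is well understood. The ring spectrum of a nonreciprocal chain follows a level curve of the Lyapunov exponent \cite{Hatano,Goldsheid,Wang,Sun}, inside which the resolvent of the open chain grows exponentially \cite{Trefethen,Fortin}. Less is known about the dynamics. He, Liu, Wang, and Zhu added an Aubry-Andr\'e-Harper (AAH) modulation of strength $\lambda$ to the chain of Ref.~\cite{Song}. From simulations of 60 sites they concluded that chiral damping ends when an anti-parity-time (anti-$\mathcal{PT}$) symmetry breaks, at $\lambda_c=t_1-\gamma/2$ \cite{He}. For another dissipative quasicrystal, Li, Zhang, and Yi compared the front velocity numerically with the drift velocity of a wave packet \cite{Li,Longhi}. Spreading laws for wave packets have also been derived from scaling arguments \cite{Xing}. To our knowledge, neither a criterion for the front nor a formula for its velocity has been proved in a modulated chain.

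In this paper, we prove both for the model of Ref.~\cite{He}, whether or not its spectrum is real. We then show that the damping transition does not in general occur at $\lambda_c$, which corrects the main conclusion of that work for long chains. Our method combines two standard tools: Plancherel's identity with transfer matrices at complex energy, as used in quantum transport \cite{Damanik}, and the exponential tilting of large-deviation theory \cite{Dembo}. Dissipation makes the relevant densities monotone in time, which turns time-averaged estimates into estimates at a fixed time. All results are analytical.

The paper proceeds as follows. Sections~\ref{s2} and \ref{s3} introduce the formalism and the model. In Sec.~\ref{s4} we derive the criterion and the front. We apply them to commensurate modulation in Sec.~\ref{s5} and to incommensurate modulation in Sec.~\ref{s6}. Section~\ref{s7} concerns detection, and Sec.~\ref{s8} concludes. The supporting estimates are proved in the appendices.

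\section{General formalism}\label{s2}
Consider fermions with $H=\sum h_{ij}c_i^\dagger c_j$ and the master equation
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_\mu\left(2L_\mu\rho L_\mu^\dagger-\{L_\mu^\dagger L_\mu,\rho\}\right).
\end{equation}
The jump operators are $L^l_\mu=\sum_i D^l_{\mu i}c_i$ and $L^g_\mu=\sum_i D^g_{\mu i}c_i^\dagger$. The correlation matrix $\Delta_{ij}=\langle c_i^\dagger c_j\rangle$ then obeys \cite{Song}
\begin{equation}
\begin{gathered}
\Delta(t)-\Delta_s=e^{Xt}[\Delta(0)-\Delta_s]e^{X^\dagger t},\\
X=ih^T-M_l^T-M_g ,
\end{gathered}
\end{equation}
where $M_{l,g}=(D^{l,g})^\dagger D^{l,g}$ and $\Delta_s$ is the steady value.

Let $\Pi_x$ project onto the unit cell $x$, and define
\begin{equation}
R_x(t)=\|\Pi_xe^{Xt}\|_2^2 ,
\end{equation}
with $\|\cdot\|_2$ the Hilbert-Schmidt norm. Both $\Delta(0)$ and $\Delta_s$ lie between $0$ and $1$. The excess particle number in the cell therefore satisfies $|\tilde n_x(t)|\le R_x(t)$ for every initial state.

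\section{Model}\label{s3}
The open chain of Ref.~\cite{He} has $N$ cells and
\begin{equation}
\begin{gathered}
H=\sum_n\left(a_nc_{nA}^\dagger c_{nB}+t_2c_{nB}^\dagger c_{n+1,A}\right)+\mathrm{h.c.},\\
a_n=t_1+\lambda\cos(2\pi\alpha n+\delta).
\end{gathered}
\end{equation}
Its jump operators are $\sqrt{\gamma_l/2}\,(c_{nA}-ic_{nB})$ and $\sqrt{\gamma_g/2}\,(c^\dagger_{nA}+ic^\dagger_{nB})$. We take $t_1,t_2>0$ and $\lambda\ge0$, and write $\gamma=\gamma_l+\gamma_g>0$ and $g=\gamma/2$.

Number the sites as $nA=2n-1$ and $nB=2n$. Then $X=iK-g$, where the real tridiagonal matrix $K$ has the nonzero entries
\begin{equation}
\begin{gathered}
K_{2n,2n-1}=a_n+g,\qquad K_{2n-1,2n}=a_n-g,\\
K_{2n,2n+1}=K_{2n+1,2n}=t_2 .
\end{gathered}
\end{equation}
The steady state has $\Delta_s=\gamma_g/\gamma$, so the filled initial state gives exactly $\tilde n_x=(\gamma_l/\gamma)R_x$. Moreover $X+X^\dagger=-2\gamma Q$, where $Q$ is the projector $(1-\sigma_y)/2$ in every cell. It follows that
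\begin{equation}
R_x(0)=2,\qquad -2\gamma\le\frac{d}{dt}\ln R_x(t)\le0 .\label{mono}
\end{equation}

For $\alpha=p/q$ we fix $\delta$ and let $N$ run through multiples of $q$. For irrational $\alpha$ we allow all $N$ and all $\delta$. The smallest Liouvillian gap of long open chains is
\begin{equation}
\Lambda_o=\gamma-2\eta_o,\qquad \eta_o=\limsup_{N\to\infty}\ \sup\,\mathrm{Im}\,E .
\end{equation}
The supremum runs over the eigenvalues $E$ of $K$, and also over $\delta$ if $\alpha$ is irrational.

The matrix $K$ has the same characteristic polynomial as the symmetric matrix with intracell hopping $b_n=(a_n^2-g^2)^{1/2}$. The anti-Hermitian part of the latter bounds the imaginary parts of the eigenvalues, so
\begin{equation}
0\le\eta_o\le\left[g^2-\inf_n a_n^2\right]_+^{1/2},\label{etao}
\end{equation}
where $[y]_+=\max(y,0)$. In particular $\Lambda_o=\gamma$ for $\lambda\le\lambda_c=t_1-g$.

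We call the damping \emph{chiral} if, for some $\Lambda<\Lambda_o$, the quantity $\max_{x,t}e^{\Lambda t}R_x(t)$ grows exponentially with $N$. We call it \emph{non-chiral} if this quantity is $e^{o(N)}$ for every $\Lambda<\Lambda_o$. We shall see that there is no third possibility, and that the first case always comes with a unidirectional front.

To tell the two cases apart, introduce
\begin{equation}
T_n(z)=\begin{pmatrix}z^2-b_n^2&-t_2z\\ t_2z&-t_2^2\end{pmatrix},\quad T^{(n)}=T_n\cdots T_1 ,
\end{equation}
and the exponents
\begin{equation}
\begin{gathered}
u(z)=\lim_{n\to\infty}\frac1n\left\langle\ln\|T^{(n)}(z)\|\right\rangle,\\
\beta_\pm=\left\langle\ln|t_2(a_n\pm g)|\right\rangle,\qquad \beta=\max(\beta_+,\beta_-).
\end{gathered}
\end{equation}
The brackets average over the $q$ shifts of the modulation, or over $\delta$ in the irrational case. The values $\beta_\pm=-\infty$ are allowed. By subadditivity the limit is an infimum, so $u$ is upper semicontinuous jointly in $z$ and $\lambda$. Since $\det T_n=t_2^2b_n^2$,
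\begin{equation}
u(z)\ge\tfrac12(\beta_++\beta_-).\label{det}
\end{equation}
Finally, we set
\begin{equation}
\ell(\eta)=\min_{\omega\in\mathbb R}u(\omega+i\eta),\qquad \eta>\eta_o .
\end{equation}
This function is concave, strictly increasing, and unbounded above (Appendix~\ref{aA}).

\section{Damping transition}\label{s4}
From now on $x$ is counted from the upstream end of the chain. This is the left end if $\beta_+\ge\beta_-$, and the right end otherwise. Our main result is that the damping is chiral if and only if
\begin{equation}
u(z)<\beta\quad\text{for some $z$ with }\mathrm{Im}\,z>\eta_o .\label{crit}
\end{equation}
In detail, the following statements hold for every $\alpha$.

(a) Suppose Eq.~(\ref{crit}) fails. Then $R_x(t)\le e^{-\Lambda t+o(N)}$ for each $\Lambda<\Lambda_o$, uniformly in $x$ and $t$. If in addition $\eta_o=0$, then $R_x(t)=e^{-\gamma t+o(N)}$ in every cell for $t=O(N)$.

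(b) Suppose Eq.~(\ref{crit}) holds. Let $\eta_b>\eta_o$ be the unique solution of $\ell(\eta_b)=\beta$, and put
\begin{equation}
\Lambda_b=\gamma-2\eta_b<\Lambda_o,\qquad v=\frac1{\ell'(\eta_b-0)} .\label{front}
\end{equation}
Let $N\to\infty$ with fixed ratios $x/N>0$ and $t/x$. Then
\begin{align}
\lim N^{-1}[\ln R_x(t)+\Lambda_bt]&=0\quad\text{if }x\ge vt,\label{ahead}\\
\limsup N^{-1}[\ln R_x(t)+\Lambda_bt]&<0\quad\text{if }x<vt.\label{behind}
\end{align}
Behind the front we have, for every $\eta\in(\eta_o,\eta_b]$,
\begin{equation}
\ln R_x(t)\le2x[\beta-\ell(\eta)]-(\gamma-2\eta)t+o(N).\label{profile}
\end{equation}
Equality holds at $t=x\ell'(\eta)$ wherever this derivative exists.

Thus every cell decays at the slow rate $\Lambda_b$ until a front of velocity $v$ reaches it. Since $\eta$ may be taken close to $\eta_o$, the decay much later is at least as fast as the gap $\Lambda_o$ prescribes.

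We derive these statements from the weighted lifetime
\begin{equation}
I_x(\eta)=\int_0^\infty e^{(\gamma-2\eta)t}R_x(t)\,dt .
\end{equation}
Appendix~\ref{aA} proves that, for each $\eta>\eta_o$,
\begin{equation}
\ln I_x(\eta)=2x[\beta-\ell(\eta)]_++o(N),\label{life}
\end{equation}
uniformly in $x$ and over the allowed chains. Restricting the integral to $[t,t+1]$ and using Eq.~(\ref{mono}) gives
\begin{equation}
R_x(t)\le C\,e^{-(\gamma-2\eta)t}I_x(\eta),\label{point}
\end{equation}
where $C$ depends only on $\gamma$ and $\eta$.

Equations~(\ref{life}) and (\ref{point}) prove the upper bound in (a), as well as Eq.~(\ref{profile}). Taking $\eta=\eta_b$ in the latter gives the upper bound in Eq.~(\ref{ahead}). For $\eta$ slightly below $\eta_b$ it gives
\begin{equation*}
\ln R_x+\Lambda_bt\le-2(\eta_b-\eta)\left[t-x/v+o(1)\,x\right]+o(N),
\end{equation*}
where $o(1)$ vanishes as $\eta\uparrow\eta_b$. This proves Eq.~(\ref{behind}).

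For the lower bound in (a), let $\eta_o=0$. Summing the upper bound over cells gives $\|e^{iKt}\|\le e^{\epsilon t+o(N)}$ for every $\epsilon>0$. Since $K$ is real, $e^{-iKt}$ has the same norm. The claim follows from
\begin{equation*}
2=\|\Pi_x\|_2^2\le\|\Pi_xe^{iKt}\|_2^2\,\|e^{-iKt}\|^2 .
\end{equation*}

For the lower bounds in (b), take $\eta\in(\eta_o,\eta_b)$ at which $\ell$ is differentiable. Regard the integrand of $I_x(\eta)$, divided by $I_x(\eta)$, as a probability density for $t$. For small $s$ of either sign, the mean of $e^{2st}$ is
\begin{equation}
\frac{I_x(\eta-s)}{I_x(\eta)}=\exp\left\{2x[s\ell'(\eta)+o(s)]+o(N)\right\}.
\end{equation}
By Markov's inequality, the window $|t/x-\ell'(\eta)|<\epsilon$ then carries probability tending to one. By Eq.~(\ref{mono}), the integrand varies across this window by at most a factor $e^{O(\epsilon x)}$. Letting $\epsilon\to0$ gives equality in Eq.~(\ref{profile}) at $t=x\ell'(\eta)$.

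Now let $\eta\uparrow\eta_b$ through points of differentiability. Concavity gives $\ell'(\eta)\downarrow1/v$. As $R_x$ is nonincreasing, we obtain Eq.~(\ref{ahead}) at $t=x/v$. Earlier times follow from
\begin{equation}
R_x(x/v)\le R_x(t)\,\|e^{X(x/v-t)}\|^2 ,
\end{equation}
because $\|e^{Xs}\|^2\le\sum_yR_y(s)\le e^{-\Lambda_bs+o(N)}$. This proves (b). The criterion~(\ref{crit}) follows, since in case (b) $e^{\Lambda t}R_x(t)$ is exponentially large at $x=vt=N$ for any $\Lambda\in(\Lambda_b,\Lambda_o)$.

The criterion has an immediate consequence for the symmetry breaking. Suppose that the damping is chiral at a value of $\lambda$ for which $\inf_na_n=g$, so that the $b_n$ are about to become imaginary. Then $u(z)<\beta_+$ for some $z$ with $\mathrm{Im}\,z>0$. This inequality survives a small change of $\lambda$, because $u$ is upper semicontinuous and $\beta_+$ is continuous there. By Eq.~(\ref{etao}), $\eta_o$ stays below $\mathrm{Im}\,z$. Hence \emph{if the damping is chiral at the threshold, it remains chiral beyond it}.

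The modulation also changes the nature of the slow stage, which is algebraic in the uniform chain with $t_1\le t_2$ \cite{Song}. If $\lambda\sin2\pi\alpha\ne0$, there are constants $C,c>0$ such that
\begin{equation}
R_x(t)\le Ce^{-ct}\label{uniform}
\end{equation}
for all $N\ge6$, $x$, and $t$ (Appendix~\ref{aB}). Thus $\Lambda_b>0$, and the time needed to relax a cell to a fixed accuracy is bounded independently of $N$. The front in such a chain separates two exponential stages.

\section{Commensurate case}\label{s5}
Let $\alpha=p/q$, and let $W=T^{(q)}$ have eigenvalues $\mu_\pm$ with $|\mu_+|\ge|\mu_-|$. Then $u=q^{-1}\ln|\mu_+|$. As is familiar from transfer-matrix theory \cite{Koekenbier}, two sets govern the open spectrum. One is the band set $\mathcal B$, where $|\mu_+|=|\mu_-|$. The other is the finite set $\mathcal E$ of zeros of $W_{12}W_{21}$, which contains all edge modes. Appendix~\ref{aA} shows that
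\begin{equation}
\max_{\mathcal B}\mathrm{Im}\,z\le\eta_o\le\max_{\mathcal B\cup\mathcal E}\mathrm{Im}\,z .\label{bands}
\end{equation}

Suppose that $\mathcal E$ is real. Then $\eta_o$ is the height of the top of $\mathcal B$. On $\mathcal B$ the bound~(\ref{det}) is an equality, and $|\mu_+|$ is continuous. The criterion therefore reduces to $\beta_+\ne\beta_-$, that is,
\begin{equation}
\prod_{n=1}^q|a_n+g|\ne\prod_{n=1}^q|a_n-g| .\label{critq}
\end{equation}
If all $a_n\ge g$, then $\mathcal E$ is real and Eq.~(\ref{critq}) holds. By Sec.~\ref{s4}, a commensurate chain with $t_1>g$ therefore stays chiral through the first value of $\lambda$ at which some $b_n$ becomes imaginary.

We can solve the example of Ref.~\cite{He} for all $\lambda$. Take $\alpha=1/4$, $\delta=0$, $t_1=t_2=1$, and $0<\gamma\le1/2$. Appendix~\ref{aC} shows that $\mathcal E$ is then real for every $\lambda$, even when $b_2$ is imaginary. Here
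\begin{equation}
e^{4\beta_\pm}=(1\pm g)^2\left|(1\pm g)^2-\lambda^2\right| .
\end{equation}
These two quantities are equal only at
\begin{equation}
\lambda_1=\sqrt{\frac{1+6g^2+g^4}{1+g^2}},\qquad\lambda_2=\sqrt{2+2g^2}.\label{reversal}
\end{equation}

The damping is thus chiral for every $\lambda\ge0$ other than $\lambda_1$ and $\lambda_2$. The front moves to the right for $\lambda<\lambda_1$, to the left for $\lambda_1<\lambda<\lambda_2$, and to the right again for $\lambda>\lambda_2$. For $\gamma=0.4$ these values are $\lambda_1\approx1.093$ and $\lambda_2\approx1.442$, whereas $\lambda_c=0.8$. Since $\lambda_1>1$, the chain with $\lambda=1$, which Ref.~\cite{He} presents as non-chiral, does have a front when it is long enough.

\section{Incommensurate case}\label{s6}
Let $\alpha$ be irrational. Jensen's formula gives
\begin{equation}
e^{\beta_\pm}=\frac{t_2}{2}\begin{cases}|t_1\pm g|+\sqrt{(t_1\pm g)^2-\lambda^2},&\lambda\le|t_1\pm g|,\\ \lambda,&\lambda\ge|t_1\pm g|.\end{cases}\label{jensen}
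\end{equation}
Hence $\beta=\beta_+$, and any front moves to the right. Also, $\beta_+=\beta_-$ exactly when $\lambda\ge t_1+g$. In that range Eq.~(\ref{det}) rules out chiral damping.

A second bound comes from Herman's argument \cite{Herman}. With $y=e^{i\delta}$, the matrix $y^{2n}T^{(n)}$ is a polynomial in $y$, and its norm at $y=0$ is $(\lambda^2/4)^n$. Subharmonicity gives $u\ge\ln(\lambda^2/4)$. For $t_1+g\ge2t_2$, this bound equals $\beta_+$ at $\lambda^2=4t_2(t_1+g-t_2)$ and exceeds it for larger $\lambda$. The damping is therefore non-chiral for all $\lambda\ge\lambda_+$, where
\begin{equation}
\lambda_+=\begin{cases}t_1+g,&t_1+g\le2t_2,\\ 2\sqrt{t_2(t_1+g-t_2)},&t_1+g\ge2t_2.\end{cases}
\end{equation}
This can happen well before the spectrum becomes complex. For example, $t_1=5$, $t_2=1$, and $\gamma=0.4$ give $\lambda_+\approx4.10<\lambda_c=4.8$.

The opposite order also occurs. At $z=0$ the transfer matrix is diagonal, and
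\begin{equation}
u(0)=\max(\beta_++\beta_--2\ln t_2,\ 2\ln t_2).
\end{equation}
Thus $u(0)<\beta$ whenever $\beta_-<2\ln t_2<\beta_+$. By upper semicontinuity the same inequality holds at $z=i\eta$ for small $\eta>0$. If $\lambda\le\lambda_c$, the damping is then chiral.

Take $t_1=t_2=1$ and $g<1$. For $\lambda\le\lambda_c$, Eq.~(\ref{jensen}) gives $\beta_-<0$ and $e^{\beta_+}\ge(1+\sqrt g)^2/2$. Consequently, for every irrational $\alpha$ and
\begin{equation}
6-4\sqrt2<\gamma<2,\label{window}
\end{equation}
the damping is chiral on an interval $0\le\lambda<\lambda_c+\epsilon$ with $\epsilon>0$. It is non-chiral for $\lambda\ge\lambda_c+\gamma$. The range~(\ref{window}) begins at $\gamma\approx0.343$.

For strong dimerization we can locate the transition itself. Let $t_1\to\infty$ at fixed $t_2$, $\lambda$, and $r=g/t_1\in(0,1)$, and set
\begin{equation}
\lambda_*=(1+r)\,t_2=t_2\left(1+\frac{\gamma}{2t_1}\right).\label{star}
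\end{equation}
For all sufficiently large $t_1$, the damping is chiral if $\lambda<\lambda_*$ and non-chiral if $\lambda>\lambda_*$ (Appendix~\ref{aD}). In this limit $\lambda_c$ diverges. The transition then takes place at a constant gap $\Lambda_o=\gamma$, deep inside the anti-$\mathcal{PT}$ symmetric phase.

\section{Realization and detection}\label{s7}
Observing the front does not require a filled lattice. With pure loss, a single-particle amplitude evolves under the complex conjugate of $X$. A particle placed at random on one of the two sites of cell $x$ therefore survives with probability $\frac12\|e^{Xt}\Pi_x\|_2^2$.

Transposing $X$ exchanges $\beta_+$ and $\beta_-$ and leaves $u$ and $\eta_o$ unchanged. Statements (a) and (b) thus apply to the survival probability, with $x$ counted from the opposite end. The initial slope of its logarithm measures $\Lambda_b$, and the time at which the slope changes measures $x/v$. In the period-four chain, the relevant end switches at $\lambda_1$ and $\lambda_2$. This protocol assumes the intracell jump operators of Sec.~\ref{s3}, which differ from those in the momentum-lattice proposal of Ref.~\cite{He}.

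\section{Conclusions}\label{s8}
We have proved that Eq.~(\ref{crit}) decides whether the open generalized AAH chain damps chirally, and that Eq.~(\ref{front}) gives the slow rate and the front velocity. The damping transition is distinct from anti-$\mathcal{PT}$ symmetry breaking. In the period-four chain it is replaced by the two reversals of Eq.~(\ref{reversal}). In incommensurate chains it can occur on either side of $\lambda_c$, and it approaches Eq.~(\ref{star}) for strong dimerization.

These results are asymptotic in $N$, and we have not estimated the length at which the front becomes visible. For $\eta_o>0$, statement (a) is only an upper bound, so it does not exclude spatial structure in a decay faster than $\Lambda_o$. For irrational $\alpha$ and finite $t_1$ the criterion is exact, but we have not solved it in closed form or shown that it switches only once as $\lambda$ grows.

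\appendix

\section{GROWTH OF THE RESOLVENT}\label{aA}
Let $P_{j,k}(z)$ be the determinant of $z-K$ restricted to the sites $j,\dots,k$, with $P_{j,j-1}=1$. The three-term recurrence for these determinants gives
\begin{equation}
T^{(n)}=\begin{pmatrix}P_{1,2n}&-t_2P_{2,2n}\\ t_2P_{1,2n-1}&-t_2^2P_{2,2n-1}\end{pmatrix}.\label{entries}
\end{equation}

\emph{The full determinant.} Let $\Omega=\{\mathrm{Im}\,z>\eta_o\}$ and $f_N=N^{-1}\ln|P_{1,2N}|$. Near any compact subset of $\Omega$, the $f_N$ are harmonic and uniformly bounded for large $N$. For large $|z|$,
\begin{equation}
f_N=2\ln|z|-\mathrm{Re}\sum_{k\ge1}\frac{\mathrm{Tr}K^k}{kNz^k}.
\end{equation}
Each $\mathrm{Tr}K^k/N$ converges, by periodicity or by equidistribution, and in the latter case uniformly in $\delta$. Normality and the identity theorem show that $f_N$ converges to a harmonic function $f$ on $\Omega$. The convergence is locally uniform in $z$ and uniform over the allowed chains. We claim that $f=u$.

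For irrational $\alpha$, use
\begin{align*}
zP_{j,2n-1}&=P_{j,2n}+b_n^2P_{j,2n-2},\\
zP_{2,k}&=P_{1,k}+b_1^2P_{3,k}.
\end{align*}
Since $z\ne0$ in $\Omega$, these relations express every entry of Eq.~(\ref{entries}) through determinants of allowed chains with $n$, $n-1$, or $n-2$ cells. Hence $n^{-1}\ln\|T^{(n)}\|\to f$, with the same uniformity, and $f=u$.

For rational $\alpha$, write $P_{1,2kq}=(W^k)_{11}=c_+\mu_+^k+c_-\mu_-^k$, where
\begin{equation*}
c_+=\frac{W_{11}-\mu_-}{\mu_+-\mu_-}.
\end{equation*}
If $c_+=0$, then $W_{11}$ is an eigenvalue of $W$, so $W_{12}W_{21}=0$. Away from $\mathcal B\cup\mathcal E$ the first term therefore dominates. There $f_N\to u$, and no eigenvalues accumulate.

The set $\mathcal B$ is nowhere dense, since it is the preimage of the fixed segment $[0,4\det W]$ under the nonconstant polynomial $(\mathrm{Tr}\,W)^2$. By continuity, $f=u$ on $\Omega$. A nonconstant harmonic function has no interior minimum, so $\mathcal B$ does not meet $\Omega$. This also proves Eq.~(\ref{bands}).

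\emph{Properties of $\ell$.} The modulus $|P_{1,2N}(\omega+i\eta)|$ increases with $|\omega|$ for $|\omega|>\|K\|$. Hence $\min_\omega f_N(\omega+i\eta)\to\ell(\eta)$. Hadamard's three-lines theorem for $1/P_{1,2N}$ shows that these minima are concave in $\eta$, and so is $\ell$. Since $\ell(\eta)\ge2\ln(\eta-\eta_o)$, it is unbounded above. A concave function with this property is strictly increasing.

\emph{Segments.} Fix $\epsilon>0$ and a compact subset of $\Omega$. For any segment that spans $d$ cells,
\begin{equation}
|P_{j,k}(z)|\le Ce^{d[u(z)+\epsilon]}.\label{seg}
\end{equation}
For irrational $\alpha$ this follows from the uniform convergence above. For rational $\alpha$ it follows from the spectral-radius formula for $W$ and compactness.

Likewise, the product of the rightward or leftward amplitudes along the segment has modulus at most $Ce^{d(\beta_\pm+\epsilon)}$. For irrational $\alpha$, this follows from equidistribution applied to the continuous functions $\max(\ln|a_n\pm g|,-L)$ with $L$ large. If $\alpha$ is rational and $\beta_\pm=-\infty$, the corresponding product vanishes on every segment longer than a period.

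\emph{The resolvent.} Assume $\beta_+\ge\beta_-$; the other case follows by exchanging the two ends. For $j\ge k$, the resolvent $G=(z-K)^{-1}$ has the entries
\begin{equation}
G_{jk}=K_{k+1,k}\cdots K_{j,j-1}\,\frac{P_{1,k-1}P_{j+1,2N}}{P_{1,2N}}.\label{green}
\end{equation}
For $j<k$ the same formula holds with $j$ and $k$ exchanged in the determinants and with the leftward amplitudes.

If $j$ and $k$ are $d$ cells apart, we obtain $|G_{jk}|\le e^{d(\beta_\pm-u)+o(N)}$, with the upper sign for $j\ge k$. Equation~(\ref{det}) gives $u\ge\beta_-$. For $j$ in cell $x$ and $k\le j$, we have $d\le x$. Therefore
\begin{equation}
\ln\|\Pi_xG(z)\|_2^2\le2x[\beta-u(z)]_++o(N).\label{res}
\end{equation}

This is an equality where $u(z)<\beta$. In that case $\beta_+>\beta_-$. For rational $\alpha$, no $a_n+g$ vanishes, since $\beta_+$ is finite. For irrational $\alpha$, Eq.~(\ref{jensen}) gives $\lambda<t_1+g$, so $a_n+g$ is bounded away from zero. In both cases the product of the rightward amplitudes from cell $1$ to cell $x$ has modulus $e^{x\beta+o(N)}$. Next, splitting the determinant inside cell $x$ gives
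\begin{equation}
P_{1,2N}=P_{1,2x-1}P_{2x,2N}-b_x^2P_{1,2x-2}P_{2x+1,2N}.
\end{equation}
By Eq.~(\ref{seg}), at least one of $|P_{2x,2N}|$ and $|P_{2x+1,2N}|$ is at least $e^{(N-x)u-o(N)}$. These are the determinants in the numerators of $G_{2x-1,1}$ and $G_{2x,1}$. One of these two entries therefore saturates Eq.~(\ref{res}).

\emph{The lifetime.} Since $K$ is real, $R_x=e^{-\gamma t}\|\Pi_xe^{-iKt}\|_2^2$. When all eigenvalues of $K$ lie below the line $\mathrm{Im}\,z=\eta$, Plancherel's identity gives
\begin{equation}
I_x(\eta)=\int\frac{d\omega}{2\pi}\,\|\Pi_xG(\omega+i\eta)\|_2^2 .\label{planch}
\end{equation}
The region $|\omega|>2\|K\|+1$ contributes $O(1)$. On the remaining interval, Eq.~(\ref{res}) gives the upper bound in Eq.~(\ref{life}). If $\ell(\eta)<\beta$, a small neighborhood of a minimizing $\omega$ gives the matching lower bound. Otherwise it suffices that $I_x$ is bounded below by a positive constant, which follows from Eq.~(\ref{mono}).

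\section{DARK MODES}\label{aB}
Assume $\lambda\sin2\pi\alpha\ne0$ and $N\ge6$. We first show that $\|(X-i\omega)\psi\|\ge c\|\psi\|$ for some $c>0$, uniformly in $N$, $\delta$, and real $\omega$.

If not, there is a sequence of chains and unit vectors with $\|(X-i\omega)\psi\|=\epsilon\to0$ and bounded $\omega$. Taking the real part of $\langle\psi|(X-i\omega)\psi\rangle$ gives $\|Q\psi\|^2\le\epsilon/\gamma$. Divide each chain into blocks of six to eleven cells. On some block where $\psi\ne0$, the combined squared norm of $(X-i\omega)\psi$ and $Q\psi$ is at most $\epsilon^2+\epsilon/\gamma$ times that of $\psi$.

Normalize $\psi$ on this block and pass to a subsequence along which $\psi$, $\omega$, and the phase of the modulation converge. The limit is a nonzero vector annihilated by $Q$, so it has the form $\phi_n(1,i)$ in cell $n$. In each interior cell it satisfies the eigenvalue equation, which reads
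\begin{equation}
t_2\phi_{n\pm1}=(-a_n\pm i\omega)\phi_n .
\end{equation}
If $\phi$ vanished in one interior cell, it would vanish on the whole block. Hence consecutive interior cells satisfy
\begin{equation}
(a_n-i\omega)(a_{n+1}+i\omega)=t_2^2 .
\end{equation}
Comparing the conjugate of this equation with the equation for the next pair gives $a_{n+2}=a_n$. There are at least four interior cells, so this holds for two consecutive $n$. But
\begin{equation*}
a_{n+2}-a_n=-2\lambda\sin(2\pi\alpha)\sin[2\pi\alpha(n+1)+\delta]
\end{equation*}
cannot vanish twice in a row. This contradiction proves the bound.

It follows that the spectrum of $X$ has real part at most $-c$. By a Neumann series, the resolvent of $X$ has norm at most $2/c$ on the line with real part $-c/2$. Equation~(\ref{planch}) then shows that $I_x(g-c/2)$ is uniformly bounded, and Eq.~(\ref{point}) gives Eq.~(\ref{uniform}).

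\section{EDGE MODES OF THE PERIOD-FOUR CHAIN}\label{aC}
By Eq.~(\ref{entries}), $\mathcal E$ consists of the zeros of $P_{1,7}$ and $P_{2,8}$. Write $B_n=b_n^2$. For the parameters of Sec.~\ref{s5}, $g\le1/4$ and
\begin{equation*}
B_1=B_3=1-g^2,\qquad B_{2,4}=(1\mp\lambda)^2-g^2 .
\end{equation*}
If $B_2\ge0$, both polynomials belong to real symmetric matrices and have real zeros. Otherwise $|1-\lambda|<g$, so that $-1/16\le B_2<0$ and $B_4>4-4g\ge3$.

With $s=z^2$, expansion of the determinants gives
\begin{align}
P_{1,7}={}&z(s-1-B_1)\nonumber\\
&\times[s^2-(2+B_1+B_2)s+1+B_1B_2],\\
P_{2,8}={}&z\,\Phi(s),
\end{align}
where
\begin{align*}
\Phi(s)={}&(s-1-B_2)[(s-B_1)(s-B_4)-s]\\
&-(s-1)(s-1-B_4).
\end{align*}

The quadratic factor has discriminant $4(B_1+B_2)+(B_1-B_2)^2>0$. Its roots have positive sum and product, so both are positive. For the cubic we have
\begin{align*}
\Phi(0)&=-(1+B_2)B_1B_4-1-B_4<0,\\
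\Phi(\tfrac54)&\ge\tfrac14(B_4-\tfrac14)-\tfrac5{16}\left[\tfrac5{16}(B_4-\tfrac54)+\tfrac54\right]\\
&=(156B_4-339)/1024>0,\\
\Phi(1+B_4)&=-B_1(B_4-B_2)<0 .
\end{align*}
Since $\Phi\to+\infty$ for large $s$, it has three positive roots. All points of $\mathcal E$ are therefore real.

\section{STRONG DIMERIZATION}\label{aD}
We use two published results, both valid for every irrational $\alpha$. First, the Lyapunov exponent of an analytic one-frequency matrix cocycle depends continuously on the cocycle \cite{Avila}. Second, the AAH chain with hopping $w$ and potential $2\lambda\cos(2\pi\alpha n+\delta)$ has Lyapunov exponent $[\ln(\lambda/w)]_+$ on its spectrum \cite{Bourgain}.

For large $t_1$, all $b_n^2$ are positive and $\eta_o=0$. For $z\ne0$, the relation $zP_{1,2n-1}=P_{1,2n}+b_n^2P_{1,2n-2}$ conjugates $T_n$ to the recurrence
\begin{equation}
P_{1,2n+2}=(z^2-t_2^2-b_{n+1}^2)P_{1,2n}-t_2^2b_n^2P_{1,2n-2}.
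\end{equation}
The conjugation is bounded and has a bounded inverse, so this recurrence also has Lyapunov exponent $u(z)$.

Now put
\begin{equation*}
E=\frac{z^2-(1-r^2)t_1^2}{t_1},\qquad w=t_2\sqrt{1-r^2},
\end{equation*}
and divide $P_{1,2n}$ by $t_1^n$. The rescaled recurrence has Lyapunov exponent $u-\ln t_1$ and transfer matrix
\begin{equation}
\begin{pmatrix}E-2\lambda\cos[2\pi\alpha(n+1)+\delta]&-w^2\\1&0\end{pmatrix}+O(1/t_1).
\end{equation}
The correction is a trigonometric polynomial of degree two in the phase, and it does not depend on $E$.

Let $u_0(E)$ be the exponent of the limiting matrix. Its determinant and Herman's argument give $u_0\ge\ln\max(\lambda,w)$ for all complex $E$. By the second quoted result, equality holds on the AAH spectrum. By the first, $u_0$ is continuous and $u-\ln t_1\to u_0$ uniformly for bounded $E$. For large $|E|$ the upper left entry dominates, and $u-\ln t_1\ge\ln|E|-1$ uniformly for large $t_1$.

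As $z$ ranges over the upper half-plane, $E$ ranges over a dense subset of $\mathbb C$. Therefore
\begin{equation}
\inf_{\mathrm{Im}\,z>0}u(z)-\ln t_1\ \to\ \ln\max(\lambda,w).
\end{equation}
On the other hand, Eq.~(\ref{jensen}) gives $\beta-\ln t_1\to\ln[(1+r)t_2]$. Since $w<(1+r)t_2$, the criterion~(\ref{crit}) eventually holds if $\lambda<\lambda_*$ and eventually fails if $\lambda>\lambda_*$.

\end{document}
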